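\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{Theorem}{Theorem}

\title[Spectral enclosures by telescoping]
{A telescoping proof of the spectral enclosures for non-self-adjoint
discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ibrogimov and \v{S}tampach proved that every eigenvalue $\la$ of a discrete
Schr\"odinger operator on $\ZZ$ with a complex summable potential $v$ satisfies
$|\la^2-4|\le\|v\|_1^2$ and lies outside $(-2,2)$. We obtain both assertions
from the triangle inequality and telescoping sums, without resolvents, the
Birman--Schwinger principle, or Jost solutions. Their two enclosures for
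$\ell^p$-potentials also receive short proofs, in which H\"older's inequality
replaces the Schur test and complex interpolation.
\end{abstract}
\maketitle

%=============================================================%
\section{Introduction and main results}
%=============================================================%

The eigenvalues of a Schr\"odinger operator with a complex potential are not
described by a variational principle. Since the work of Abramov, Aslanyan and
Davies~\cite{AAD}, they have usually been located by means of resolvent
estimates, see e.g.~\cite{DN,FS,Frank}. The sharp result for the lattice $\ZZ$
is due to Ibrogimov and \v{S}tampach~\cite{IS}. Analogues are known for discrete
Dirac operators~\cite{CIKS} and for the discrete half-line~\cite{KLS}, and
enclosures with larger constants hold for general Jacobi
matrices~\cite{Gol1,Gol2}. This note gives simpler proofs of the theorems
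of~\cite{IS}.

For a bounded complex sequence $v=\{v_n\}_{n\in\ZZ}$, define operators on
$\ell^2(\ZZ)$ by
\[
 (H_0\psi)_n:=\psi_{n-1}+\psi_{n+1},\qquad (V\psi)_n:=v_n\psi_n,\qquad
 H_V:=H_0+V.
\]
We write $\|\cdot\|_p$ for the norm of $\ell^p(\ZZ)$. The main theorem
of~\cite{IS} reads as follows.

\begin{Theorem}[\cite{IS}]\label{thm:1}
If $v\in\ell^1(\ZZ)$, then every eigenvalue $\la$ of $H_V$ satisfies
\begin{equation}\label{eq:1}
 |\la^2-4|\le\|v\|_1^2 \qquad\text{and}\qquad \la\notin(-2,2).
\end{equation}
\end{Theorem}

\noindent
The theorem is optimal: if $Q>0$, each $\la\in\CC\setminus(-2,2)$ with
$|\la^2-4|=Q^2$ is an eigenvalue for some potential with $\|v\|_1=Q$.

Two companion results concern the whole spectrum when $v$ is not necessarily
summable. Throughout, $1/p+1/q=1$.

\begin{Theorem}[\cite{IS}]\label{thm:2}
If $1<p\le\infty$ and $v\in\ell^p(\ZZ)$, then every $\la\in\sigma(H_V)$ has the
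form $\la=k+k^{-1}$, where $0<|k|\le1$ and
\begin{equation}\label{eq:2}
 |k-k^{-1}|\left(\frac{1-|k|^q}{1+|k|^q}\right)^{1/q}\le\|v\|_p.
\end{equation}
\end{Theorem}

\begin{Theorem}[\cite{IS}]\label{thm:3}
If $1<p\le\infty$ and $v\in\ell^p(\ZZ)$, then every $\la\in\sigma(H_V)$
satisfies
\begin{equation}\label{eq:3}
 |\la^2-4|^{1/(2p)}\dist(\la,[-2,2])^{1/q}\le\|v\|_p,
\end{equation}
where the first factor is omitted for $p=\infty$.
\end{Theorem}

In~\cite{IS}, the two assertions of~\eqref{eq:1} have unrelated proofs. The
inequality comes from the Birman--Schwinger principle, the explicit free
resolvent, and an operator norm estimate. The interval $(-2,2)$ is excluded with
the help of two Jost solutions and their Wronskian, the existence of these
solutions being taken over from the theory for real potentials. The later
paper~\cite{KLS} follows the same plan. A construction of Jost solutions for
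complex coefficients, by successive approximations, is carried out
in~\cite{Gol2}.

The proof below needs none of these tools and quotes no other result. The
eigenvalue equation is written as a first-order recurrence in two ways.
Telescoping one from the left and the other from the right gives the inequality.
For $\la\in(-2,2)$, both can be telescoped from the right, and the eigenvector
is forced to vanish.

The ingredients have familiar origins. The first-order variables are those of
variation of constants; for real solutions and $\la\in(-2,2)$, they are a
complex form of the discrete Pr\"ufer variables, cf.~\cite{KiLaSi}. Frank and
Simon~\cite{FS} also estimate a norm of the eigenfunction by itself, though by
means of the resolvent. Our last step is the usual small-tail uniqueness
argument for Volterra equations. The simplification comes from applying these
devices to the given eigenvector alone, so that no operator has to be inverted
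and no other solution has to be constructed. Theorems~\ref{thm:2}
and~\ref{thm:3} are discrete counterparts of bounds in~\cite{DN}
and~\cite{Frank}. For the latter, both~\cite{Frank} and~\cite{IS} use complex
interpolation, which we replace by H\"older's inequality with one of two
weights.

Section~\ref{sec:rec} introduces the recurrences, and Section~\ref{sec:proofs}
proves the three theorems. The proof of Theorem~\ref{thm:1} consists of
Sections~\ref{sec:rec} and~\ref{sec:main} only. Optimality and the cases of
equality are treated in Section~\ref{sec:opt}. In Section~\ref{sec:comp} we
determine when one of the two $\ell^p$-enclosures contains the other.

%=============================================================%
\section{Two first-order recurrences}\label{sec:rec}
%=============================================================%

Given $\la\in\CC$, let $k$ and $k^{-1}$ be the roots of $z^2-\la z+1$, labelled
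so that $|k|\le1$. Then
\[
 \la=k+k^{-1},\qquad \rho:=|k-k^{-1}|=|\la^2-4|^{1/2},
\]
and $|k|=1$ exactly when $\la\in[-2,2]$. Suppose that $H_V\psi=\la\psi$ with
$0\ne\psi\in\ell^2(\ZZ)$, and put
\[
 a_n:=\psi_{n+1}-k^{-1}\psi_n,\qquad b_n:=\psi_{n+1}-k\psi_n.
\]
Both sequences tend to zero as $n\to\pm\infty$, and
\begin{equation}\label{eq:diff}
 a_n-b_n=(k-k^{-1})\psi_n.
\end{equation}
Each of the identities
\begin{equation}\label{eq:rec}
 a_n=k\,a_{n-1}-v_n\psi_n,\qquad b_{n-1}=k\,(b_n+v_n\psi_n)
\end{equation}
is a rearrangement of the equation
$\psi_{n-1}+v_n\psi_n+\psi_{n+1}=(k+k^{-1})\psi_n$.

%=============================================================%
\section{Proofs}\label{sec:proofs}
%=============================================================%

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:main}
Since $|k|\le1$, the identities~\eqref{eq:rec} give
\[
 |a_n|-|a_{n-1}|\le|v_n\psi_n|,\qquad |b_{n-1}|-|b_n|\le|v_n\psi_n|.
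\]
Sum the first inequality over $n\le m$ and the second over $n>m$.
By~\eqref{eq:diff},
\[
 \rho\,|\psi_m|\le|a_m|+|b_m|
 \le\sum_{n\le m}|v_n\psi_n|+\sum_{n>m}|v_n\psi_n|
 \le\|v\|_1\|\psi\|_\infty.
\]
Taking the supremum over $m$ yields $\rho\le\|v\|_1$, which is the first
assertion.

If $\la\in(-2,2)$, then $\rho>0$ and $|k|=1$, so~\eqref{eq:rec} also gives
$|a_{n-1}|-|a_n|\le|v_n\psi_n|$. Hence both sums may be taken over $n>m$:
\[
 \rho\,|\psi_m|\le|a_m|+|b_m|\le2\sum_{n>m}|v_n\psi_n|.
\]
Choose $N$ with $\sum_{n>N}|v_n|\le\rho/4$. Then $M:=\sup_{m\ge N}|\psi_m|$
satisfies $M\le M/2$, so $\psi_m=0$ for all $m\ge N$. The eigenvalue equation
$\psi_{n-1}=(\la-v_n)\psi_n-\psi_{n+1}$ now forces $\psi=0$, a
contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:p}
The left-hand sides of~\eqref{eq:2} and~\eqref{eq:3} vanish on $[-2,2]$, so let
$\la\in\sigma(H_V)\setminus[-2,2]$. Put
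\[
 d:=\dist(\la,[-2,2]),\qquad u_n:=k^{|n|}.
\]
As $\|u\|_q^q=(1+|k|^q)/(1-|k|^q)$, we have to show that
$\rho\le\|u\|_q\|v\|_p$. Direct substitution gives
\begin{equation}\label{eq:u}
 u_{n-1}+u_{n+1}-\la u_n=(k-k^{-1})\delta_{n,0}.
\end{equation}
Since $H_0$ is self-adjoint and $\|H_0\|\le2$, the inverse $R:=(H_0-\la)^{-1}$
exists and $\|R\|\le1/d$. By the choice of $\la$, the operator
$I+RV=R(H_V-\la)$ is not invertible.

\smallskip
\noindent\textbf{Case} $p<\infty$.
Here $V$ is compact, so $I+RV$ has a non-trivial kernel by the Fredholm
alternative. Thus $\la$ is an eigenvalue of $H_V$. The modulus of an eigenvector
$\psi$ attains its maximum. After translating $v$ and $\psi$ and rescaling
$\psi$, we may therefore assume that $\psi_0=1=\|\psi\|_\infty$.
Iterating~\eqref{eq:rec} gives $a_0=-\sum_{n\le0}u_nv_n\psi_n$ and
$b_0=\sum_{n>0}u_nv_n\psi_n$. Hence~\eqref{eq:diff} becomes the usual Green's
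function identity
\begin{equation}\label{eq:green}
 k^{-1}-k=\sum_{n\in\ZZ}u_nv_n\psi_n,
\end{equation}
and H\"older's inequality yields $\rho\le\|u\|_q\|v\|_p$.

\smallskip
\noindent\textbf{Case} $p=\infty$.
The Neumann series shows that $\|RV\|\ge1$, whence $d\le\|v\|_\infty$. Let
$2\cos\theta$, with $\theta$ real, be the point of $[-2,2]$ nearest to $\la$.
Multiplying~\eqref{eq:u} by $e^{\ii n\theta}$ and summing, we get
$(2\cos\theta-\la)\sum_n u_ne^{\ii n\theta}=k-k^{-1}$. Therefore
\begin{equation}\label{eq:infty}
 \rho\le d\,\|u\|_1,
\end{equation}
and so $\rho\le\|u\|_1\|v\|_\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:3}}
We keep the setting of Section~\ref{sec:p}, where $d\le\|v\|_\infty$ was already
shown. Let $p<\infty$, and let $\psi$ be the eigenvector normalised as above.
For $\phi\in\ell^2(\ZZ)$, we have $\langle\phi,H_0\phi\rangle=x\|\phi\|_2^2$
with $x\in[-2,2]$, and so
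$d\|\phi\|_2^2\le|\langle\phi,(H_0-\la)\phi\rangle|$. By~\eqref{eq:u} and the
eigenvalue equation, the choices $\phi=u$ and $\phi=\psi$ give
\begin{equation}\label{eq:range}
 d\,\|u\|_2^2\le\rho,\qquad d\,\|\psi\|_2^2\le\sum_{n\in\ZZ}|v_n||\psi_n|^2.
\end{equation}
We claim that there is a summable sequence $w$ with $0\le w_n\le1$ such that
\[
 S:=\sum_{n\in\ZZ}|v_n|w_n\ge\max\{\rho,\ d\,\|w\|_1\}.
\]
If $d\|\psi\|_2^2\ge\rho$, take $w_n:=|\psi_n|^2$; then
$S\ge d\|w\|_1\ge\rho$ by~\eqref{eq:range}. Otherwise take $w_n:=|u_n\psi_n|$;
then~\eqref{eq:green}, \eqref{eq:range} and the Cauchy--Schwarz inequality give
$S\ge\rho\ge d\|u\|_2\|\psi\|_2\ge d\|w\|_1$. This proves the claim.

Since $w_n^q\le w_n$, H\"older's inequality implies
\[
 S\le\|v\|_p\|w\|_1^{1/q}\le\|v\|_p\,(S/d)^{1/q}.
\]
As $0<\rho\le S<\infty$, we conclude that
$\rho^{1/p}d^{1/q}\le S^{1/p}d^{1/q}\le\|v\|_p$. \qed

%=============================================================%
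\section{Optimality and the cases of equality for
\texorpdfstring{$\ell^1$}{l1}-potentials}\label{sec:opt}
%=============================================================%

Optimality is shown by the one-point potential used in~\cite{IS}. Let $Q>0$ and
let $\la\in\CC\setminus(-2,2)$ satisfy $|\la^2-4|=Q^2$. Then $\la\ne\pm2$, so
$|k|<1$ and $u\in\ell^2(\ZZ)$. Equation~\eqref{eq:u} says that $H_Vu=\la u$ for
\begin{equation}\label{eq:delta}
 v_n=(k^{-1}-k)\,\delta_{n,0},
\end{equation}
and this potential has $\|v\|_1=\rho=Q$.

Up to translation, no other potential with $\|v\|_1=Q$ has the eigenvalue $\la$.
Indeed, for such a potential, translated as in Section~\ref{sec:p},
identity~\eqref{eq:green} gives
\[
 \sum_{n\in\ZZ}|v_n|=\rho\le\sum_{n\in\ZZ}|k|^{|n|}|v_n|.
\]
Thus $v_n=0$ for $n\ne0$, and~\eqref{eq:green} reduces to~\eqref{eq:delta}.

%=============================================================%
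\section{Comparison of the enclosures from Theorems~\ref{thm:2}
and~\ref{thm:3}}\label{sec:comp}
%=============================================================%

The two enclosures are compared in~\cite{IS} by means of plots. The estimates
above allow an exact comparison. Fix $Q=\|v\|_p>0$. Both enclosures contain
$[-2,2]$. Outside this interval, \eqref{eq:2} and~\eqref{eq:3} read $A\le Q$ and
$B\le Q$, respectively, where
\[
 A:=\frac{\rho}{\|u\|_q},\qquad B:=\frac{\rho}{(\rho/d)^{1/q}}.
\]
Note that~\eqref{eq:infty} and the first inequality in~\eqref{eq:range} do not
involve the potential and hold for all $\la\notin[-2,2]$.

If $1<p\le2$, then $\|u\|_q^q\le\|u\|_2^2\le\rho/d$. Hence $A\ge B$, and the
enclosure of Theorem~\ref{thm:2} is contained in that of Theorem~\ref{thm:3}.
If $p=\infty$, then~\eqref{eq:infty} gives $A\le B$ and the opposite inclusion.

If $2<p<\infty$, neither inclusion holds. To see this, write $|k|=e^{-t}$ with
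$t>0$. Since $1<q<2$,
\[
 \coth t<\|u\|_q^q=\coth(qt/2)<\coth(t/2).
\]
For $k=\ii e^{-t}$ we have $\rho/d=\coth t$, so $A<B$. For $k=e^{-t}$ we have
$\rho/d=\coth(t/2)$, so $B<A$. Along either curve, $A$ and $B$ are continuous in
$t$, tend to $0$ as $t\to0$, and tend to $\infty$ as $t\to\infty$. Hence there
is a point with $A=Q<B$ and another with $B=Q<A$.

%=============================================================%
\end{document}
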